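\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{hyp}[theorem]{Assumption}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

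\begin{document}

\title[A short proof of the multivariate strong renewal theorem]
{A short proof of the strong renewal theorem\\ for multivariate random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger determined the asymptotics of the Green function, along the favorite
direction or scaling, for random walks on $\bbZ^d$ attracted to an
operator-stable law of index $(\ga_1,\dots,\ga_d)\in(0,2]^d$. We give a short
proof of his strong renewal theorems, in the centered, non-zero mean and Cauchy
cases. The main step is a local large deviation bound of product form. We obtain
it by induction on the dimension: one large jump is removed, and the coordinates
in which that jump is large disappear from the problem. The argument is the same
for all values of the $\ga_i$. Besides the local limit theorem and regular
variation, it uses only the inequalities of Chebyshev and Chernoff.
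\end{abstract}

\maketitle

\section{Setting and overview}

\subsection{Walks attracted to an operator-stable law}
Let $\bS_n=\bX_1+\dots+\bX_n$ be a random walk on $\bbZ^d$, $d\ge1$. It is taken
to be aperiodic, meaning that no coset of a proper subgroup carries the law of
$\bX_1$. We suppose that
\begin{equation}\label{conv}
\Big(\frac{S_n^{(i)}-b_n^{(i)}}{a_n^{(i)}}\Big)_{1\le i\le d}
\ \Longrightarrow\ \bZ ,
\end{equation}
where $\bZ$ is a non-degenerate operator-stable vector whose $i$-th coordinate
is stable of index $\ga_i\in(0,2]$. The density $g$ of $\bZ$ is bounded and
continuous, and $a_n^{(i)}$ is regularly varying with index $1/\ga_i$. Passing to
equivalent sequences, we take each $a_n^{(i)}$ non-decreasing, with $a_0^{(i)}=1$
and $b_0^{(i)}=0$. No formula for $\bb_n=(b_n^{(i)})_{i\le d}$ will be needed.
Our object is the Green function
\[
G(\x):=\sum_{n\ge1}\bP(\bS_n=\x).
\]

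\subsection{Notation and standard facts}
We put
\[
D_n:=a_n^{(1)}\cdots a_n^{(d)},\qquad \gb:=\sum_{i=1}^d\ga_i^{-1},\qquad
Q_i(r):=\bE\big[(X_1^{(i)}/r)^2\wedge1\big]\quad(r>0).
\]
The function $Q_i$ is non-increasing, $r^2Q_i(r)$ is non-decreasing, and
$\bP(|X_1^{(i)}|>r)\le Q_i(r)$. By the classical description of domains of
attraction \cite[IX.8, XVII.5]{Feller}, $Q_i$ is regularly varying with index
$-\ga_i$ and $nQ_i(a_n^{(i)})\asymp1$. When $\ga_i<2$, it is comparable at
infinity to $\bP(|X_1^{(i)}|>r)$. With Potter's bounds this gives, for any fixed
$\theta\in(0,\ga_i)$,
\begin{equation}\label{Q}
c\,(a_n^{(i)}/r)^2\le nQ_i(r)\le C\,(a_n^{(i)}/r)^{\theta}
\qquad(n\ge1,\ r\ge a_n^{(i)}).
\end{equation}
Here and below, $c$ and $C$ are positive constants that may change from line to
line. Potter's bounds and Karamata's theorem are in \cite[\S1.5]{BGT}.

We also use the local limit theorem of Griffin \cite{Grif} and Doney \cite{Don91}:
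\begin{equation}\label{LLT}
\sup_{\x\in\bbZ^d}\Big|D_n\,\bP(\bS_n=\x)-
g\Big(\Big(\frac{x_i-b_n^{(i)}}{a_n^{(i)}}\Big)_{i\le d}\Big)\Big|
\longrightarrow0 .
\end{equation}
In particular,
\begin{equation}\label{sup}
\bP(\bS_n=\x)\le C/D_n\qquad(n\ge0,\ \x\in\bbZ^d).
\end{equation}
For $J\subset\{1,\dots,d\}$, write $\x_J$ and $\bS_n^J$ for the projections on
the coordinates in $J$. If $J\ne\emptyset$, the walk $\bS^J$ again satisfies all
the hypotheses above.

\subsection{Earlier work and the present proof}
In dimension one, strong renewal theorems with infinite mean go back to Garsia
and Lamperti \cite{GL}. Doney \cite{Don97} treated small indices under a local
condition, and Caravenna and Doney \cite{CD} found the necessary and sufficient
condition. For $d\ge2$, with one scaling for all coordinates, see Williamson
\cite{Will} and Chi \cite{Chi}. The theorems proved here, which allow different
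scalings and a drift, are due to Berger \cite[Theorems~3.1--3.4]{B}. We follow
the numbering of the arXiv version of \cite{B}.

The hardest part of \cite{B} is a local large deviation bound of product form.
Its proof is written for $d=2$. It distinguishes the dyadic sizes of the largest
jump in each coordinate, and whether these two jumps occur at the same step. It
relies on separate Fuk--Nagaev inequalities for $\ga_i\notin\{1,2\}$, $\ga_i=1$
and $\ga_i=2$, and on local and bivariate versions of them. Melbourne and
Terhesiu \cite{MT} later gave a short Fourier proof of the more basic local large
deviation bound (compare Theorem~\ref{thm:LLD1}), for a common index $\ga\ne1$.
Their result does not include the product bound, and we know of no later proof of
that bound.

Our proof is shorter for three reasons.

\smallskip
$\ast$ We look for a large jump in \emph{one} coordinate only, the one in which
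the target is farthest from the center. If there is none, the probability is
small enough to pay for all the coordinates at once.

$\ast$ If there is such a jump, we remove it. It accounts for every coordinate in
which it is large, and what remains is the same problem in lower dimension. So
there is no decomposition according to the maxima, and no interplay between
several jumps.

$\ast$ What we need to know about $\bb_n$ follows from \eqref{conv} and
Chebyshev's inequality. The index $1$ therefore needs no estimates of its own,
and the non-zero mean and Cauchy cases become one theorem.

\smallskip
Several ingredients are borrowed. Truncation followed by an exponential
inequality is the method of Fuk and Nagaev \cite{Nag}. Isolating a large jump in
local estimates is standard, see \cite{Don97,B}. Cutting the walk in two halves
to gain the factor $1/D_n$ is a device of \cite{CD}, also used in \cite{B}.
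Summing \eqref{LLT} to get the main term goes back to \cite{GL}. Product bounds
for anisotropic heat kernels have been obtained by a different iteration over the
coordinates in \cite{KKK}.

Sections~\ref{sec:LLD} and~\ref{sec:SRT} contain the statements, and
Sections~\ref{sec:proofLLD}--\ref{sec:drift} the proofs. Appendix~\ref{app}
concerns the case $d=\ga_1=1$ with drift. There the statement of \cite{B} is not
always correct, and we prove it under the appropriate restriction.

\section{Local large deviations}\label{sec:LLD}

Given $n$ and $\x$, we measure the deviation in coordinate $i$ by
\[
w_i:=a_n^{(i)}\vee|x_i-b_n^{(i)}| .
\]

\subsection{A general bound}

\begin{theorem}\label{thm:LLD1}
For each $K>0$ there are $\gd,C>0$ such that, for all $n\ge1$, $\x\in\bbZ^d$ and
$i\le d$,
\begin{equation}\label{LLD1}
\bP(\bS_n=\x)\le\frac{C}{D_n}
\Big(n\bP\big(|X_1^{(i)}|>\gd w_i\big)+(a_n^{(i)}/w_i)^K\Big).
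\end{equation}
In particular, $\bP(\bS_n=\x)\le C\,nQ_i(w_i)/D_n$.
\end{theorem}

\subsection{A product bound under a local assumption}

\begin{hyp}\label{hyp}
For each $i$ there are numbers $h_u^{(i)}(v)\ge0$, indexed by integers $u\ge1$
and $v\ge0$, such that whenever $z_i\ne0$,
\begin{equation}\label{local}
\bP(\bX_1=\z)\le\frac{C\,Q_i(|z_i|)}{\prod_{j=1}^d(1+|z_j|)}\,
\prod_{j\ne i}h^{(i)}_{|z_i|}(|z_j|),
\end{equation}
and
\[
\text{\rm(h1)}\ \ h_u^{(i)}(v)\le1;\qquad
\text{\rm(h2)}\ \ \sum_{v\ge0}\frac{h_u^{(i)}(v)}{1+v}\le C;\qquad
\text{\rm(h3)}\ \ h_{u'}^{(i)}(v)\le Ch_u^{(i)}(v)\ \text{ if }u\le u'\le2u .
\]
\end{hyp}

This is \cite[Assumption~2.2]{B}, with $Q_i(r)$ in place of a function
$\varphi_i(r)(1+r)^{-\gamma_i}$. In \cite{B} that function is normalized so that
it is $O(Q_i(r))$: see the choices listed in Assumption~1.1 there, and the bound
$n\varphi_i(a_n^{(i)})(a_n^{(i)})^{-\gamma_i}=O(1)$ used in Sections~5 and~6
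there. So the assumption of \cite{B} implies ours. By (h2), summing \eqref{local}
over some of the coordinates shows that Assumption~\ref{hyp} passes to every
projection $\bS^J$.

\begin{theorem}\label{thm:LLD2}
Under Assumption~\ref{hyp}, for all $n\ge1$, $\x\in\bbZ^d$ and $l\le d$,
\begin{equation}\label{LLD2}
\bP(\bS_n=\x)\le C\,\frac{nQ_l(w_l)}{w_1\cdots w_d}.
\end{equation}
\end{theorem}

For a coordinate of index less than $2$, these are the bounds of
\cite[Theorems~2.1 and~2.3]{B}. For a coordinate of index $2$, \cite{B} states
finer bounds with a Gaussian term. The strong renewal theorems do not require
this refinement, and we do not reprove it. Nor do we consider the estimates away
from the favorite direction in \cite[Section~4]{B}.

\section{Strong renewal theorems}\label{sec:SRT}

All limits are taken along an arbitrary sequence of pairs $(N,\x)$, with $N$ an
integer tending to infinity and $\x\in\bbZ^d$, such that
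\begin{equation}\label{fav}
\frac{x_i-b_N^{(i)}}{a_N^{(i)}}\longrightarrow t_i\in\bbR\qquad(1\le i\le d).
\end{equation}
We write $\bt=(t_1,\dots,t_d)$. As in \cite[\S2.4]{B}, each coordinate is assumed
to be either \emph{centered}, that is $b_n^{(i)}\equiv0$, or \emph{drifting},
that is $|b_n^{(i)}|/a_n^{(i)}\to\infty$.

\subsection{The centered case}

\begin{theorem}\label{thm:centered}
Let $\bb_n\equiv\mathbf0$ and $\gb>1$. Suppose that either
\begin{itemize}
\item[(i)] $\gb<2$ and $\bt\ne\mathbf0$, or
\item[(ii)] Assumption~\ref{hyp} holds and $t_i\ne0$ for all $i$.
\end{itemize}
Then
\[
\frac{D_N}{N}\,G(\x)\longrightarrow
\int_0^\infty v^{\gb-2}\,g\big(t_1v^{1/\ga_1},\dots,t_dv^{1/\ga_d}\big)\dd v .
\]
\end{theorem}

\begin{theorem}\label{thm:marginal}
Let $\bb_n\equiv\mathbf0$, $\gb=1$, $\sum_nD_n^{-1}<\infty$ and $\bt\ne\mathbf0$.
Then
\[
G(\x)=\big(g(\mathbf0)+o(1)\big)\sum_{n\ge N}D_n^{-1}.
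\]
\end{theorem}

Choosing $N$ with $a_N^{(1)}\sim|x_1|$ gives \cite[Theorem~3.1]{B} and, after
extracting subsequences along which \eqref{fav} holds, \cite[Theorem~3.2]{B}.

\subsection{The case with drift}
Put $v_n^{(i)}:=b_n^{(i)}/a_n^{(i)}$. Let $i_0$ be a drifting coordinate such
that the limits
\[
\kappa_i:=\lim v_N^{(i)}/|v_N^{(i_0)}|\in\bbR\qquad(1\le i\le d)
\]
exist. We set $\bk=(\kappa_1,\dots,\kappa_d)$ and $m:=N/|v_N^{(i_0)}|$. The
number $m$ is the width of the window of times that contribute to $G(\x)$.

\begin{theorem}\label{thm:drift}
Suppose that either
\begin{itemize}
\item[(i)] $\ga_{i_0}>1$ and $\bP(|X_1^{(i_0)}|>r)=O(r^{-\gamma})$ for some
$\gamma>\sum_{j\ne i_0}\ga_j^{-1}$, or
\item[(ii)] Assumption~\ref{hyp} holds, $t_j\ne0$ for every centered coordinate
$j$, and $(d,\ga_1)\ne(1,1)$.
\end{itemize}
Then
\[
\frac{D_N}{m}\,G(\x)\longrightarrow\int_{-\infty}^{\infty}g(\bt+u\bk)\dd u .
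\]
\end{theorem}

\subsubsection*{Comments on the non-zero mean case}
This is \cite[Theorem~3.3]{B}, where $\ga_{i_0}>1$, $b_n^{(i_0)}=n\mu_{i_0}$ and
$N$ is the integer part of $x_{i_0}/\mu_{i_0}$. Here $m=a_N^{(i_0)}/|\mu_{i_0}|$,
and the vector $(\kappa_i)$ of \cite{B} is $|\mu_{i_0}|\bk$, so the two formulas
agree by a change of variable. That theorem offers three alternative conditions.
The second and third imply our (i) and (ii) respectively. The first, $\gb<2$,
also implies (i). Indeed it gives
$\sum_{j\ne i_0}\ga_j^{-1}<2-\ga_{i_0}^{-1}<\ga_{i_0}$, and the tail is
$O(r^{-\gamma})$ for every $\gamma<\ga_{i_0}$.

\subsubsection*{Comments on the Cauchy case}
This is \cite[Theorem~3.4]{B}, where $\ga_{i_0}=1$ and
$b_n^{(i_0)}=n\mu_{i_0}(a_n^{(i_0)})$, with $\mu_{i_0}(\cdot)$ the truncated
mean. Here $m=a_N^{(i_0)}/|\mu_{i_0}(a_N^{(i_0)})|$, and the vector
$(\tilde\kappa_i)$ of \cite{B} is $\pm\bk$. So (ii) gives that theorem for all
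$d\ge2$. For $d=1$, see Appendix~\ref{app}.

\section{Proof of the local large deviations}\label{sec:proofLLD}

\subsection{The centering sequence}
In this subsection we fix a coordinate and omit its index. Let
$T_r(y):=(-r)\vee(y\wedge r)$ and $\tau(r):=\bE[T_r(X_1)]$. Note that
$\bE[T_r(X_1)^2]=r^2Q(r)$.

\begin{lemma}\label{lem:b}
There is $K_0\ge1$ such that
\begin{equation}\label{b0}
nQ(r)<\tfrac14\quad\text{and}\quad|b_n-n\tau(r)|\le2r
\qquad(n\ge0,\ r\ge K_0a_n).
\end{equation}
Moreover, for $n\ge1$ and $0\le k\le2n$,
\begin{equation}\label{b1}
|b_n-b_{n-1}|\le Ca_n\quad\text{and}\quad\big|b_k-\tfrac kn\,b_n\big|\le Ca_n ,
\end{equation}
and $b_k-\frac knb_n=o(a_n)$ if $n\to\infty$ and $k/n\to1$.
\end{lemma}

\begin{proof}
Chebyshev's inequality for the variables $T_r(X_j)$ gives
\begin{equation}\label{cheb}
\bP\big(|S_k-k\tau(r)|>\lambda r\big)\le(1+\lambda^{-2})\,kQ(r).
\end{equation}
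By \eqref{Q} and tightness, we can choose $K_0$ so that $nQ(r)<1/4$ and
$\bP(|S_n-b_n|>r)<1/2$ whenever $r\ge K_0a_n$. By \eqref{cheb}, with positive
probability $S_n$ is then within $r$ of both $b_n$ and $n\tau(r)$. This proves
\eqref{b0}.

Now take $r=K_0a_{2n}\le Ca_n$. Then $|b_k-k\tau(r)|\le2r$ for all $k\le2n$, and
$|\tau(r)|\le r$, so \eqref{b1} follows. If $k/n\to1$, then $|k-n|Q(r)\to0$. By
\eqref{cheb} and \eqref{b0}, $(S_k-S_n-\frac{k-n}{n}b_n)/a_n\to0$ in probability.
Hence $(S_k-\frac knb_n)/a_n$ has the same limit law as $(S_n-b_n)/a_n$. So does
$(S_k-b_k)/a_n$, since $a_k\sim a_n$. The deterministic difference
$(b_k-\frac knb_n)/a_n$ must therefore tend to~$0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:LLD1}}
Let $s_i\in\{-1,1\}$ be the sign of $x_i-b_n^{(i)}$, chosen arbitrarily if this
number is zero.

\begin{lemma}\label{lem:jump}
For each $K>0$ there are $\gd\in(0,\frac12]$ and $C$ such that, for all $n\ge1$,
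$\x$ and $i$,
\begin{equation}\label{jump}
\bP(\bS_n=\x)\le\frac{C}{D_n}\Big(\frac{a_n^{(i)}}{w_i}\Big)^K
+n\sum_{\z:\ s_iz_i>\gd w_i}\bP(\bX_1=\z)\,\bP(\bS_{n-1}=\x-\z).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=\frac12\min_j\ga_j$, $L=K/\eta$, $\gd=1/(2L+2)$ and $r=\gd w_i$. By
symmetry we may assume $s_i=1$. By a union bound, the last term of \eqref{jump}
bounds the probability that $\bS_n=\x$ and $X_k^{(i)}>r$ for some $k\le n$. It
remains to bound the probability of
\[
E:=\{\bS_n=\x,\ X_k^{(i)}\le r\text{ for all }k\le n\}.
\]
If $r<K_0a_n^{(i)}$, then \eqref{sup} suffices. Otherwise $w_i=x_i-b_n^{(i)}$ and
\eqref{b0} applies. Put $\xi_k:=T_r(X_k^{(i)})/r$. On $E$ we have
$r\xi_k\ge X_k^{(i)}$, and so
\[
\sum_{k=1}^n(\xi_k-\bE\xi_k)\ge\frac{w_i-2r}{r}=2L .
\]
Cut $\{1,\dots,n\}$ into two blocks of sizes $\lfloor n/2\rfloor$ and
$\lceil n/2\rceil$. On $E$, the sum over one block $H$ is at least $L$. Given the
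steps in $H$, the other steps bring the walk to $\x$ with probability at most
$C/D_n$, by \eqref{sup}. Thus
\[
\bP(E)\le\frac{C}{D_n}\,\max_H\bP\Big(\sum_{k\in H}(\xi_k-\bE\xi_k)\ge L\Big).
\]
Let $\rho:=1/(nQ_i(r))>1$. The exponential series shows that
$\rho^{y}\le1+y\log\rho+\rho y^2$ for $|y|\le1$. Therefore
$\bE[\rho^{\xi_k-\bE\xi_k}]\le e^{\rho Q_i(r)}=e^{1/n}$. By Markov's inequality
the last probability is at most $e\rho^{-L}$, and by \eqref{Q} this is at most
$C(a_n^{(i)}/w_i)^{\eta L}$.
\end{proof}

Applying \eqref{sup} to $\bS_{n-1}$ in \eqref{jump} gives \eqref{LLD1}. For the
last assertion of Theorem~\ref{thm:LLD1}, take $K=2$, and use \eqref{Q} and
$Q_i(\gd w_i)\le\gd^{-2}Q_i(w_i)$. \qed

\subsection{Proof of Theorem~\ref{thm:LLD2}}
We first record that a jump is spread out in the coordinates where it is large.

\begin{claim}\label{claim}
Let $\{1,\dots,d\}=I\sqcup J$, let $k\in I$, and let $r_j>0$ for $j\in I$. Then
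\[
\sum_{\z_J}\ \sup_{\z_I:\ |z_j|>r_j\ \forall j\in I}\bP(\bX_1=\z)
\le C\,\frac{Q_k(r_k)}{\prod_{j\in I}r_j}.
\]
\end{claim}

\begin{proof}
Put $u_p=2^p(\lfloor r_k\rfloor+1)$ for $p\ge0$. Apply \eqref{local} with index
$k$, using (h1) for $j\in I\setminus\{k\}$ and (h3) for $j\in J$. The supremum
restricted to $u_p\le|z_k|\le2u_p$ is at most
\[
C\,2^{-p}\,\frac{Q_k(r_k)}{\prod_{j\in I}r_j}\,
\prod_{j\in J}\frac{h^{(k)}_{u_p}(|z_j|)}{1+|z_j|}.
\]
Sum over $\z_J$ with (h2), and then over $p$.
\end{proof}

We prove \eqref{LLD2} by induction on $d$, so we assume it for all projections on
a nonempty proper subset of the coordinates. For $d=1$ this assumption is empty.
Choose $i$ to maximize $R:=w_i/a_n^{(i)}$, and apply \eqref{jump} with this $i$
and $K=d+2$.

\smallskip
\emph{No large jump.} Since $w_j\le Ra_n^{(j)}$ for every $j$, the first term of
\eqref{jump} is bounded by a constant times
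\[
\frac{R^{-d-2}}{D_n}\le\frac{(a_n^{(l)}/w_l)^2}{w_1\cdots w_d}
\le C\,\frac{nQ_l(w_l)}{w_1\cdots w_d}.
\]

\emph{One large jump.} In the second term of \eqref{jump}, group the values of
$\z$ according to the set $I=\{j:|z_j|>\gd w_j\}$, which contains $i$. There are
at most $2^d$ groups. Fix one, and let $J$ be the complement of $I$. We bound
$\bP(\bX_1=\z)$ by its supremum over the admissible $\z_I$, and then sum
$\bP(\bS_{n-1}=\x-\z)$ over all $\z_I$. By Claim~\ref{claim}, for any $k\in I$
the group contributes at most
\begin{equation}\label{group}
C\,\frac{nQ_k(w_k)}{\prod_{j\in I}w_j}\ \times
\sup_{\z_J:\ |z_j|\le w_j/2\ \forall j\in J}\bP\big(\bS^J_{n-1}=\x_J-\z_J\big).
\end{equation}
If $J=\emptyset$, the supremum is $1$, and we take $k=l$. Otherwise, the
deviations in the remaining problem are
$w_j':=a_{n-1}^{(j)}\vee|x_j-z_j-b_{n-1}^{(j)}|$, $j\in J$. By \eqref{b1},
\[
w_j\le w_j'+|z_j|+Ca_n^{(j)}\le Cw_j'+w_j/2,\qquad\text{so}\qquad w_j'\ge cw_j .
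\]
The induction hypothesis now shows that, for any $k'\in J$, the supremum in
\eqref{group} is at most
\[
C\,\frac{nQ_{k'}(w_{k'})}{\prod_{j\in J}w_j}.
\]
(For $n=1$ this is direct: the probability vanishes unless $w_j'=1$ for all
$j\in J$, and then these $w_j$ are bounded.) We take $k=l$ if $l\in I$, and
$k'=l$ if $l\in J$. The other one of the two factors $nQ_k(w_k)$ and
$nQ_{k'}(w_{k'})$ is bounded, by \eqref{Q}. This proves \eqref{LLD2}. \qed

\section{Proof in the centered case}\label{sec:centered}

\subsection{Proof of Theorem~\ref{thm:centered}}
For $u>0$, put $n=\lceil uN\rceil$ and $f_N(u):=D_N\bP(\bS_n=\x)$. Then
$D_NG(\x)/N=\int_0^\infty f_N(u)\dd u$. By \eqref{LLT} and regular variation,
\[
f_N(u)\longrightarrow u^{-\gb}g\big(t_1u^{-1/\ga_1},\dots,t_du^{-1/\ga_d}\big).
\]
The substitution $v=1/u$ turns the integral of this limit into the stated
constant. So it is enough to dominate $f_N$, for large $N$, by an integrable
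function. Fix a small $\gep>0$.

For $u>1$, \eqref{sup} and Potter's bounds give $f_N(u)\le Cu^{-\gb+\gep}$.

For $u\le1$, note that $w_i\ge|x_i|\ge ca_N^{(i)}$ whenever $t_i\ne0$. Under
(ii), Theorem~\ref{thm:LLD2} gives $f_N(u)\le C$. Under (i), we apply
Theorem~\ref{thm:LLD1} to a coordinate with $t_i\ne0$, for which
$Q_i(w_i)\le C/N$. We get
\begin{equation}\label{smallu}
f_N(u)\le C\,\frac{D_N}{D_n}\,\frac nN\le Cu^{1-\gb-\gep},
\end{equation}
which is integrable on $(0,1]$ because $\gb<2$. \qed

\subsection{Proof of Theorem~\ref{thm:marginal}}
The bound \eqref{smallu} also holds when $\gb=1$. Fix $M>1$. By \eqref{smallu}
and \eqref{sup}, both $\sum_{n\le MN}\bP(\bS_n=\x)$ and
$\sum_{N\le n\le MN}D_n^{-1}$ are $O(N/D_N)$. This is
$o(\sum_{n\ge N}D_n^{-1})$ by Karamata's theorem, since $D_n^{-1}$ is summable
and regularly varying with index $-1$. On the other hand, \eqref{LLT} and the
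continuity of $g$ give
\[
\lim_{M\to\infty}\ \limsup_{N\to\infty}\ \sup_{n>MN}
\big|D_n\bP(\bS_n=\x)-g(\mathbf0)\big|=0 .
\]
The result follows on summing over $n>MN$. \qed

\section{Proof in the case with drift}\label{sec:drift}

We prove Theorem~\ref{thm:drift}. The symbols $\ga,a_n,b_n,v_n,w,x,Q$ without a
coordinate index refer to the coordinate $i_0$, and $N$ is taken large.

Since $a_n=o(|b_n|)$, \eqref{b1} shows that $|b_n|$ is regularly varying with
index $1$. Hence $|v_n|$ is regularly varying with index $1-1/\ga$, which forces
$\ga\ge1$. Also $m=Na_N/|b_N|\to\infty$ and $m=o(N)$. Under either hypothesis
there is $\theta>1$ such that, for all $n\ge1$ and $\x\in\bbZ^d$,
\begin{equation}\label{theta}
\bP(\bS_n=\x)\le CD_n^{-1}(a_n/w)^{\theta}.
\end{equation}
This follows from \eqref{Q}: under (i) use Theorem~\ref{thm:LLD1} and any
$\theta\in(1,\ga)$, and under (ii) use Theorem~\ref{thm:LLD2} and
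$\theta=1+\ga/2$. We split the sum defining $G(\x)$ at $N/2$ and $2N$.

\subsection{Main contribution: $N/2<n\le2N$}
For $u\in\bbR$, put $n=N+\lceil um\rceil$. Let $f_N(u):=D_N\bP(\bS_n=\x)$ if
$N/2<n\le2N$, and $f_N(u):=0$ otherwise. This range of $n$ contributes
$(m/D_N)\int f_N(u)\dd u$ to $G(\x)$. By \eqref{fav} and Lemma~\ref{lem:b},
\[
\frac{x_i-b_n^{(i)}}{a_N^{(i)}}
=t_i-\frac{n-N}{m}\,\frac{v_N^{(i)}}{|v_N|}+O(1)
\]
uniformly over the range, and the error is $o(1)$ for fixed $u$. The second
statement and \eqref{LLT} give $f_N(u)\to g(\bt-u\bk)$. The first, for $i=i_0$,
gives $w/a_n\ge c(1+|u|)$, so that $f_N(u)\le C(1+|u|)^{-\theta}$ by
\eqref{theta}. By dominated convergence,
$\int f_N(u)\dd u\to\int g(\bt+u\bk)\dd u$. It remains to show that the other two
ranges contribute $o(m/D_N)$.

\subsection{Large times: $n>2N$}\label{sec:large}
By \eqref{fav} and \eqref{b1},
\begin{equation}\label{late}
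x-b_n=-(1-N/n)\,b_n+O(a_n),\qquad\text{so}\qquad w\ge|b_n|/4 .
\end{equation}
Thus \eqref{theta} gives $\bP(\bS_n=\x)\le CD_n^{-1}|v_n|^{-\theta}$. This
sequence is regularly varying with index $-\gb-\theta(1-1/\ga)$. The index is
less than $-1$: for $\ga>1$ because $\theta>1$ and $\gb\ge1/\ga$, and for $\ga=1$
because then $d\ge2$. By Karamata's theorem,
\[
\sum_{n>2N}\bP(\bS_n=\x)\le C\,\frac{N}{D_N}\,|v_N|^{-\theta}
=C\,\frac{m}{D_N}\,|v_N|^{1-\theta}=o(m/D_N).
\]

\subsection{Small times: $n\le N/2$}
For a drifting coordinate $j$, \eqref{fav} and \eqref{b1} give
$x_j-b_n^{(j)}=(1-n/N)b_N^{(j)}+O(a_N^{(j)})$. Hence
$w_j\ge|b_N^{(j)}|/4\ge a_N^{(j)}$.

\smallskip
\emph{Under (ii)}, we also have $w_j\ge ca_N^{(j)}$ for the centered coordinates.
So $w_1\cdots w_d\ge c|v_N|D_N$, and Theorem~\ref{thm:LLD2} with \eqref{Q} gives
\[
\sum_{n\le N/2}\bP(\bS_n=\x)\le C\,\frac{N}{|v_N|D_N}\,NQ(|b_N|/4)
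\le C\,\frac{m}{D_N}\,|v_N|^{-\ga/2}=o(m/D_N).
\]

\emph{Under (i)}, we may assume that $\gamma>(\gb\vee2)-1/\ga$, because the tail
bound holds for every exponent below $\ga$, and $\ga>2-1/\ga$. Recall that
$|b_N|=N^{1+o(1)}$. By \eqref{LLD1}, for any fixed $K$,
\begin{align*}
\sum_{n\le N/2}\bP(\bS_n=\x)
&\le C|b_N|^{-\gamma}\sum_{n\le N}\frac{n}{D_n}+CN|v_N|^{-K}\\
&\le N^{(\gb\vee2)-\gb-\gamma+o(1)}+N^{1-K(1-1/\ga)+o(1)} .
\end{align*}
For $K$ large, both terms are negligible compared with
$m/D_N=N^{1/\ga-\gb+o(1)}$. This completes the proof of
Theorem~\ref{thm:drift}. \qed

\appendix

\section{The Cauchy case in dimension one}\label{app}

Let $d=\ga_1=1$, and suppose that the walk is drifting, say $b_n/a_n\to+\infty$.
The sequence summed in Section~\ref{sec:large} then has index exactly $-1$, and
large times can matter. Read with $d=1$, \cite[Theorem~3.4]{B} asserts that
$G(x)\sim N/b_N$ under Assumption~\ref{hyp}, provided that the mean is finite and
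non-zero or that the weights $p,q$ of the right and left tails are different. Two
of these situations must be excluded.

\smallskip
$\ast$ If the mean is zero, the walk is recurrent and $G\equiv\infty$.

$\ast$ If $\bE|X_1|=\infty$ and $p>q>0$, there is an extra factor $p/(p-q)$. This
is shown in \cite[Theorem~3.6]{B17} when $\bP(X_1=-y)$ is regularly varying. See
\cite{U} for a general treatment.

\smallskip
The other situations are covered by the next statement, which is known in
dimension one (see \cite[XI.9]{Feller} and \cite{B17,U}). We derive it from the
estimates above.

\begin{proposition}
Let $d=\ga_1=1$ and $b_n/a_n\to+\infty$, and let Assumption~\ref{hyp} and
\eqref{fav} hold. Suppose that either $\bE|X_1|<\infty$ and $\bE X_1>0$, or
$\bE|X_1|=\infty$ and $\bP(X_1<-r)=o(\bP(X_1>r))$. Then $G(x)\sim N/b_N$.
\end{proposition}

\begin{proof}
Here $m/D_N=N/b_N$ and $\int g=1$. The bound \eqref{theta} holds with
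$\theta=3/2$, and the only part of Section~\ref{sec:drift} that fails is the
summation over $n>2N$. So we must show that
$\sum_{n>2N}\bP(S_n=x)=o(N/b_N)$.

The function $\ell(r):=\int_0^r\bP(|X_1|>s)\dd s$ is slowly varying, and in both
cases $\tau(r)\asymp\ell(r)$ at infinity. Taking $r=b_n/4$ in \eqref{b0} gives
$b_n/n\asymp\ell(b_n)$.

Let $M=2^kN$ with $k\ge1$. By \eqref{theta} and \eqref{b1}, for every $y\in\bbZ$,
\[
\sum_{M\le n<2M}\bP(S_n=y)
\le\frac{C}{a_M}\sum_{n\in\bbZ}\Big(1+\frac{|y-nb_M/M|}{a_M}\Big)^{-3/2}
\le C\,\frac{M}{b_M}.
\]
For $M<n\le2M$, \eqref{late} gives $x-b_n\le-cb_M$. We apply \eqref{jump} with
$K=3$ and sign $-1$, and use the last display to sum over $n$:
\[
\sum_{M<n\le2M}\bP(S_n=x)
\le C\,\frac{M}{b_M}\Big[(a_M/b_M)^2+M\bP(X_1<-cb_M)\Big].
\]
Write the bracket as $\gep_M\,M\bP(|X_1|>b_M)$. Potter's bounds give
$M\bP(|X_1|>b_M)\ge c(a_M/b_M)^{3/2}$. Hence $\gep_M$ is bounded, and it tends to
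$0$ in the infinite mean case. Since $b_{2M}\sim2b_M$, the right side above is at
most
\[
C\gep_M\,\frac{b_M\bP(|X_1|>b_M)}{\ell(b_M)^2}
\le C\gep_M\Big(\frac1{\ell(b_M)}-\frac1{\ell(b_{2M})}\Big).
\]
Summing over $k$, we obtain
\[
\sum_{n>2N}\bP(S_n=x)\le C\Big(\sup_{M\ge2N}\gep_M\Big)
\Big(\frac1{\ell(b_{2N})}-\frac1{\ell(\infty)}\Big).
\]
If the mean is finite, the second factor tends to $0$ and $\ell(b_N)$ is bounded.
If it is infinite, the first factor tends to $0$. In both cases the bound is
$o(1/\ell(b_N))=o(N/b_N)$.
\end{proof}

\end{document}
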